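\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newenvironment{pf}{\noindent{\bf\underline{Proof.}}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kt}{k^{\mathrm{top}}}

\title{Alexander-Conway limits from two oscillators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kricker showed that the leading order, in the highest weight, of a Lie
superalgebra weight system integrates to a ratio of Alexander-Conway
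polynomials. We give a short proof which uses chord diagrams only. At leading
order the tensor carried by a chord is a sum of oscillator terms, one for each
positive root. A fermionic term is a transposition, and gives the
Alexander-Conway weight system. A bosonic term gives the inverse, because the
sum of the two is exact for a differential.
\end{abstract}

\section{Introduction.}

The Kontsevich integral turns identities between functions on chord diagrams
into identities between knot invariants. A well-known application is the proof
of the Melvin-Morton-Rozansky (MMR) conjecture. Let $C(z)$ be the
Alexander-Conway polynomial of a knot, and put
\[
\tilde C(\hbar)=\frac{\hbar}{e^{\hbar/2}-e^{-\hbar/2}}\;
C(e^{\hbar/2}-e^{-\hbar/2}).
\]

\begin{theorem}[\cite{BNG}]\label{mmr}
Let $\hat J_\lambda$ be the zero-framed Jones polynomial, coloured by the
representation of dimension $\lambda+1$, at $q=e^\hbar$. The coefficient of
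$\hbar^n$ in $\hat J_\lambda/(\lambda+1)$ is a polynomial in $\lambda$ of degree
at most $n$, and the terms in $\lambda^n\hbar^n$ sum to
$1/\tilde C(\lambda\hbar)$.
\end{theorem}

Bar-Natan and Garoufalidis proved this by writing the two weight systems as the
permanent and the determinant of an intersection matrix. They extended it, root
by root, to semi-simple Lie algebras. Kricker \cite{Kr} reached Lie
superalgebras, using the decomposition of the space of uni-trivalent diagrams
found in \cite{KSA}. The super formula has recently been put to use in
\cite{GL}, and \cite{N} gives a state sum proof of the semi-simple case.

The simplest earlier route known to us is that of Vaintrob \cite{V2} and Chmutov
\cite{Ch}; see also \cite[\S14.1]{CDM}. There one passes to trivalent diagrams,
uses the structure theorem for Hopf algebras to restrict to connected ones, and
reduces these to wheels modulo diagrams with fewer legs. One must then show that
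the Alexander-Conway weight system kills the latter, and evaluate both weight
systems on wheels.

The proof given here needs none of these steps, and no determinants or
permanents. It rests on two explicit tensors, $\Omega_0$ for a bosonic
oscillator and $\Omega_1$ for a fermionic one. Specifically:
\begin{enumerate}
\item $\Omega_1$ is the flip on a space of superdimension zero, so it produces
the Alexander-Conway weight system $c$ (Lemma \ref{fermion}).
\item $\Omega_0+\Omega_1$ is exact, so $\Omega_0$ produces $c^{-1}$
(Lemma \ref{boson}).
\item For large $\lambda$, the deframed Casimir tensor becomes
$\sum_{\alpha>0}\ip{\lambda}{\alpha}\,\Omega_{[\alpha]}$, where $[\alpha]$ is the
parity of the root (section \ref{super}). This one limit gives both parts of
the following theorem.
\end{enumerate}

By a {\it metric} we mean an even, supersymmetric, invariant, non-degenerate
bilinear form.

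\begin{theorem}\label{main}
Let $L$ be a finite dimensional complex Lie superalgebra with a metric. Let
$H\subset L_{\bar0}$ be an abelian subalgebra which acts diagonalisably on $L$ and
is its own centraliser. Write $\Delta_0^+$ and $\Delta_1^+$ for the even and odd
positive roots, counted with multiplicity. For a diagram $D$ with $n$ chords,
let $k_\lambda[D]$ be the scalar by which the deframed universal weight system
$\hat W_L(D)$ acts on a highest weight module $V_\lambda$. Then:
\begin{enumerate}
\item[(a)] $k_\lambda[D]$ is a polynomial in $\lambda\in H^*$ of degree at most
$n$. Write $\kt_\lambda[D]$ for its homogeneous part of degree $n$.
\item[(b)] With $Z$ the Kontsevich integral, and $\hbar$ counting chords,
\[
\kt_\lambda(\hbar)\circ Z\ =\
\frac{\prod_{\alpha\in\Delta_1^+}\tilde C(\ip{\lambda}{\alpha}\hbar)}
     {\prod_{\beta\in\Delta_0^+}\tilde C(\ip{\lambda}{\beta}\hbar)}.
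\]
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Kr}, where $k_\lambda$ is written
$\hat W_{L,\lambda,n}/\dim V_\lambda$ and $\kt_\lambda$ is written $k_{nn}$.
Indeed, the hypotheses hold for semi-simple Lie algebras, and for all Lie
superalgebras of classical type other than $P(n)$ and $Q(n)$ \cite[\S2.5]{Kac}.
Those two series have no metric, so the weight system is not defined for them.
We do not need the body to be semi-simple, or the root spaces to be
one-dimensional.

Several ingredients are borrowed. That quantum $sl(2)$ degenerates to an
oscillator which computes the inverse Alexander polynomial underlies Rozansky's
$R$-matrix proof \cite{R}. It is explicit in the Gaussian calculus of Bar-Natan
and van der Veen \cite{BV1,BV2}; see also \cite{Kas}. Our limit is an
In\"on\"u-Wigner contraction of the same kind, made before quantising. Lemma
\ref{fermion} is Bar-Natan's $gl(N)$ loop count \cite{BN} at $N=0$, and is a form
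of the $gl(1|1)$ theorem of \cite{FKV}. Vaintrob \cite{V2} already ascribed MMR
to a supersymmetry between $sl(2)$ and $gl(1|1)$, and cancelling bosons against
fermions by a supersymmetry is a standard device in physics \cite{PS}. What we
have not seen elsewhere is the exactness argument on chord diagrams, and the
proof which results from it.

Section 2 fixes the definitions and treats the two oscillators. Section 3 works
through $sl(2)$ and $gl(1|1)$ as illustrations, and then proves Theorem
\ref{main}. The general proof does not depend on the illustrations.

\section{Preliminary results.}

\subsection{Notation.}

The ground field is $\C$. Tensor products and brackets obey the sign rule: moving
one odd symbol past another introduces a factor $-1$.

Cutting the circle of a chord diagram $D$ with $n$ chords, we regard $D$ as a
partition of $\{1,\dots,2n\}$ into pairs $(i<j)$. A subset of its chords is again
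a chord diagram. Functions on such diagrams form a commutative algebra under
\[
(f\cdot g)[D]=\sum_{S\subset D}f[S]\,g[D\setminus S].
\]
The unit $\ve$ is $1$ on the empty diagram and $0$ elsewhere. For a scalar or
formal variable $a$ we set $f(a)[D]=a^nf[D]$. The {\it weight systems} are the
functions which satisfy the four-term relation. They form a subalgebra, as do the
{\it unframed} ones, which also vanish on diagrams with an isolated chord
\cite{BN}.

\begin{defn}
Let $A$ be an associative superalgebra with a {\rm state}, that is, an even linear
map $\nu:A\to\C$ with $\nu(1)=1$. Let $T\in A\ot A$ be even. Write
$T_{ij}\in A^{\ot 2n}$ for $T$ placed in the factors $i<j$, and
$\mm:A^{\ot 2n}\to A$ for multiplication. Set
\[
T_D=\prod_{(i<j)\in D}T_{ij},\qquad w_T[D]=\nu(\mm(T_D)).
\]
\end{defn}

The factors of $T_D$ commute, being even and in disjoint positions. Clearly
$w_{aT}=w_T(a)$.

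\begin{lemma}\label{sum}
Take two such triples $(A',\nu',T')$ and $(A'',\nu'',T'')$. In the algebra
$A'\ot A''$, with the state $\nu'\ot\nu''$, we have
$w_{T'+T''}=w_{T'}\cdot w_{T''}$.
\end{lemma}

\begin{pf}
Expand $(T'+T'')_D=\sum_{S\subset D}T'_S\,T''_{D\setminus S}$, where unused
positions hold $1$. Since $A'$ and $A''$ supercommute,
$\mm(T'_S\,T''_{D\setminus S})=\mm(T'_S)\,\mm(T''_{D\setminus S})$. Now apply
$\nu'\ot\nu''$.
\end{pf}

\subsection{Deframing.}

Let $\theta$ be the diagram with one chord. The {\it deframing} $\hat w$ of a
weight system $w$ is its composite with the map
$D\mapsto\sum_{S\subset D}(-\theta)^{n-|S|}S$, in which the product is connected
sum \cite{BN,V1}. Suppose that $w_T$ is a weight system which is multiplicative
under connected sum, and put $\gamma=w_T[\theta]$. Expanding $(T-\gamma)_D$ gives
\begin{equation}\label{deframe}
\hat w_T[D]=\sum_{S\subset D}(-\gamma)^{n-|S|}w_T[S]=w_{T-\gamma}[D].
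\end{equation}
So to deframe is to subtract a constant from the tensor.

\subsection{The Alexander-Conway weight system and its inverse.}

The polynomial $C(z)$ of oriented links is determined by the skein relation
$C_+-C_-=zC_0$ and the value $1$ on the unknot. Its constant term is $1$ on knots
and $0$ on all other links. By definition, its weight system $c[D]$ is the
coefficient of $z^n$ in the value of $C$ on a singular knot with diagram $D$.
Using the skein relation at all $n$ double points, we find (as in \cite{BNG})
\begin{equation}\label{loops}
c[D]=\begin{cases}
1&\text{if smoothing every chord of $D$ leaves one component,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here smoothing a chord means that a strand arriving at either end of it
continues from the other end. The weight system $c$ is unframed. Hence so is
$c^{-1}=\sum_{j\ge0}(\ve-c)^j$, a sum which is finite on each diagram.

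We quote two standard properties of the Kontsevich integral, normalised as in
\cite{BNG}. They involve no Lie algebras, and are likewise taken as given in
\cite{Kr,V2}. They serve only to translate our final identity of weight systems
into one of knot invariants.

\begin{prop}[\cite{BN,BNG}]\label{Z}
The map $f\mapsto f(\hbar)\circ Z$, from unframed weight systems to
$\C[[\hbar]]$-valued knot invariants, is a homomorphism of unital algebras. It
sends $c$ to $\tilde C(\hbar)$.
\end{prop}

\begin{defn}
For $p\in\{0,1\}$ let $z$ be a variable of parity $p$, so that $z^2=0$ if $p=1$.
The {\rm oscillator} $E_p$ is the algebra of operators on $\C[z]$ generated by
$z$ and $\dd=\dd/\dd z$. Its state $\nu(u)$ is the constant term of $u\cdot1$.
Writing $\bar u=u\ot1-1\ot u$ and $\sigma=(-1)^p$, put
\begin{equation}\label{omega}
\Omega_p\ =\ -\bar z\,\bar\dd-\sigma\ =\
z\ot\dd+\sigma\,\dd\ot z-z\dd\ot1-1\ot z\dd-\sigma.
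\end{equation}
\end{defn}

\begin{lemma}\label{fermion}
$w_{\Omega_1}=c$.
\end{lemma}

\begin{pf}
Here $V=\C[z]$ has dimension $(1|1)$, and $E_1=\mathrm{End}(V)$. On
$V\ot V=\C[z_1,z_2]$ the operator $\Omega_1=1-(z_1-z_2)(\dd_1-\dd_2)$ acts by
\[
1\mapsto1,\qquad z_1\mapsto z_2,\qquad z_2\mapsto z_1,\qquad
z_1z_2\mapsto-z_1z_2 .
\]
It is therefore the graded flip, and $(\Omega_1)_D$ is the permutation of
$V^{\ot2n}$ which exchanges the two ends of every chord. Draw this permutation
as $2n$ strands. Multiplication in $\mathrm{End}(V)=V\ot V^*$ is contraction, so
$\mm$ joins the output at position $r+1$ to the input at position $r$, for each
$r<2n$. The resulting picture is the cut circle of $D$ with every chord smoothed.
It has one open strand and some number $\ell$ of closed ones.

In the symmetric monoidal category of super vector spaces, the open strand
evaluates to $\mathrm{id}_V$ and each closed strand to
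$\mathrm{str}(\mathrm{id}_V)=0$. So $w_{\Omega_1}[D]$ is $1$ if $\ell=0$, and is
$0$ otherwise. This is (\ref{loops}).
\end{pf}

\begin{lemma}\label{boson}
$w_{\Omega_0}=c^{-1}$.
\end{lemma}

\begin{pf}
Let $A=E_0\ot E_1$ act on $\C[z,\xi]$, with $z$ even and $\xi$ odd, and put
$T=\Omega_0+\Omega_1$. By Lemmas \ref{sum} and \ref{fermion} it is enough to show
that $w_T=\ve$.

Let $Q=\xi\dd_z$. On $A^{\ot r}$ let $\delta$ be the bracket with
$Q_1+\dots+Q_r$, where $Q_i$ is $Q$ in the $i$th factor. This odd element has
square zero, so $\delta$ is an odd derivation with $\delta^2=0$. It commutes with
$U\mapsto U_{ij}$, and also with $\mm$ by the Leibniz rule. On $A$ we have
$\nu\circ\delta=0$, because $Q$ kills $1$ and no polynomial in its image has a
constant term.

Now $\delta z=\xi$ and $\delta\dd_\xi=\dd_z$. The two constants from
(\ref{omega}) cancel in $T$, so
\[
T=-\bar z\,\bar\dd_z-\bar\xi\,\bar\dd_\xi=\delta(-\bar z\,\bar\dd_\xi).
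\]
A non-empty product of exact elements is exact. Thus if $D$ has a chord then
$T_D=\delta U$ for some $U$, and $w_T[D]=\nu(\delta\,\mm(U))=0$.
\end{pf}

\subsection{Lie superalgebra weight systems.}

Take $L$ and $H$ as in Theorem \ref{main}. An ordering of the real span of the
roots gives $L=N^-\oplus H\oplus N^+$. By invariance, the metric pairs the weight
$\alpha$ only with the weight $-\alpha$. In particular it is non-degenerate on
$H$. Choose an orthonormal basis $h_r$ of $H$. For $\lambda\in H^*$ define
$h_\lambda\in H$ by $\ip{h_\lambda}{h}=\lambda(h)$, and put
$\ip{\lambda}{\alpha}=\lambda(h_\alpha)$.

Choose a basis $x_i$ of $N^+$, with $x_i$ of weight $\alpha_i$ and parity $p_i$,
and set $\sigma_i=(-1)^{p_i}$. Let $y_i$ be the basis of $N^-$ with
$\ip{x_i}{y_j}=\delta_{ij}$. For $h\in H$, invariance gives
$\ip{h}{[x_i,y_j]}=\delta_{ij}\alpha_i(h)$. As $[x_i,y_j]$ has weight
$\alpha_i-\alpha_j$, it follows that
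\begin{equation}\label{bracket}
[x_i,y_i]=h_{\alpha_i},\qquad [x_i,y_j]\in N^-\oplus N^+\quad(i\ne j).
\end{equation}
The inverse of the metric, defined by $(1\ot\ip{\cdot}{\cdot})(\bb\ot v)=v$ for
$v\in L$, is
\begin{equation}\label{casimir}
\bb=\sum_r h_r\ot h_r+\sum_i(y_i\ot x_i+\sigma_i\,x_i\ot y_i).
\end{equation}
The {\it universal weight system} of $L$ is $W_L(D)=\mm(\bb_D)\in U(L)$. Its
values are even and central, and it is multiplicative under connected sum
\cite{V0,FKV}.

The Poincar\'e-Birkhoff-Witt theorem gives
$U(L)=S(H)\oplus(N^-U(L)+U(L)N^+)$. Let the state $\nu_\lambda$ be projection to
$S(H)$ followed by evaluation at $\lambda$. Then $\nu_\lambda(u)$ is polynomial
in $\lambda$, and
\begin{equation}\label{kill}
\nu_\lambda(y_iu)=\nu_\lambda(ux_i)=\nu_\lambda\bigl(u\,(h-\lambda(h))\bigr)=0
\qquad(u\in U(L),\ h\in H).
\end{equation}
If $v$ is the generating highest weight vector of $V_\lambda$, then
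$uv=\nu_\lambda(u)v$ plus terms of lower weight. So an even central element $u$
acts on $V_\lambda$ as the scalar $\nu_\lambda(u)$. By (\ref{deframe}), computing
in $U(L)$ with the state $\nu_\lambda$,
\begin{equation}\label{k}
k_\lambda=w_{\bb-\gamma_\lambda},\qquad
\gamma_\lambda=\nu_\lambda(\mm(\bb))
=\ip{\lambda}{\lambda}+\sum_i\sigma_i\ip{\lambda}{\alpha_i}.
\end{equation}
In particular $k_\lambda[D]$ is a polynomial in $\lambda$.

\section{Oscillator limits.}

\subsection{$sl(2)$ and the MMR conjecture.}

With the trace form, $\bb=\frac12h\ot h+y\ot x+x\ot y$ and
$\gamma_\lambda=\frac12\lambda^2+\lambda$. The Verma module is $\C[z]$, where $z$
is even and
\[
y=z,\qquad h=\lambda-2z\dd,\qquad x=\lambda\dd-z\dd^2 .
\]
This substitution turns $\nu_\lambda$ into $\nu$, and gives
\[
\bb-\gamma_\lambda\ =\ \lambda\,\Omega_0+
\bigl(2\,z\dd\ot z\dd-z\ot z\dd^2-z\dd^2\ot z\bigr).
\]
Each chord is thus of degree one in $\lambda$. Hence $k_\lambda[D]$ has degree at
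most $n$, and $\kt_\lambda=w_{\lambda\Omega_0}=c^{-1}(\lambda)$. Since
$\hat J_\lambda/(\lambda+1)=k_\lambda(\hbar)\circ Z$ \cite{LM,BNG}, Proposition
\ref{Z} yields Theorem \ref{mmr}.

\subsection{$gl(1|1)$.}

Use the supertrace form. There is a single positive root $\alpha$, which is odd
and has $\ip{\alpha}{\alpha}=0$. Put $a=\ip{\lambda}{\alpha}$. The Verma module
is $\C[z]$, where now $z$ is odd and
\[
y=z,\qquad h=\lambda(h)-\alpha(h)z\dd\quad(h\in H),\qquad x=a\dd .
\]
Substituting in (\ref{casimir}) gives $\bb-\gamma_\lambda=a\,\Omega_1$, with no
lower order term. So $k_\lambda=c(a)$, in agreement with \cite{FKV,Kr}.

\subsection{The general case.}\label{super}

In higher rank we do not need explicit formulae for the Verma module. Two
commutation relations are enough.

Fix $\lambda\in H^*$ and put $a_i=\ip{\lambda}{\alpha_i}$. We shall study the
highest weight $\mu=s^{-2}\lambda$ as $s\to0$. Let $E=\bigotimes_iE_{p_i}$, with
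generators $z_i,\dd_i$ and the product state $\nu$. Introduce letters $Y_i$,
$X_i$ and $G_h$ ($h\in H$), each of which can be read in two algebras:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|}\hline
 & Y_i & X_i & G_h & \text{state}\\ \hline
\text{in }U(L) & s\,y_i & s\,x_i & h-\mu(h) & \nu_\mu\\
\text{in }E & z_i & a_i\dd_i & -\sum_i\alpha_i(h)\,z_i\dd_i & \nu\\ \hline
\end{array}
\]
A letter has the same parity in both readings. The {\it value} of a word in
these letters is the result of applying the state to it.

\begin{lemma}\label{limit}
As $s\to0$, the value of any word in $U(L)$ tends to its value in $E$.
\end{lemma}

\begin{pf}
In both readings the empty word has value $1$, and a word has value $0$ if it
begins with a $Y$ or ends with an $X$ or a $G$. For $U(L)$ this is (\ref{kill}).
In both readings we also have
\[
[G_h,Y_j]=-\alpha_j(h)Y_j,\qquad [X_i,Y_j]=\delta_{ij}a_i+R_{ij}.
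\]
In $E$ the remainder $R_{ij}$ is zero. In $U(L)$, (\ref{bracket}) shows that
$R_{ii}=s^2G_{h_{\alpha_i}}$, and that for $i\neq j$ the remainder is $s$ times a
fixed linear combination of $X$'s and $Y$'s.

Induct on the length of the word and then on its number of inversions, an
inversion being an $X$ or $G$ somewhere to the left of a $Y$. A word not covered
by the first sentence begins with an $X$ or $G$ and ends with a $Y$. It therefore
contains adjacent letters $BY_j$, with $B$ an $X$ or a $G$. Replace them by
$\pm Y_jB+[B,Y_j]$. The result is a combination of a word with one inversion fewer
and of shorter words. Its coefficients in $U(L)$ tend to its coefficients in $E$,
which completes the induction.
\end{pf}

Now write the deframed tensor in these letters. Substituting
$h_r=G_{h_r}+s^{-2}\lambda(h_r)$ in (\ref{casimir}), and using
$\gamma_\mu=s^{-4}\ip{\lambda}{\lambda}+s^{-2}\sum_i\sigma_ia_i$, we find that the
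terms in $s^{-4}$ cancel:
\begin{equation}\label{key}
\begin{split}
s^2(\bb-\gamma_\mu)\ =\ &\sum_i\bigl(Y_i\ot X_i+\sigma_iX_i\ot Y_i-\sigma_ia_i\bigr)\\
&+G_{h_\lambda}\ot1+1\ot G_{h_\lambda}+s^2\sum_rG_{h_r}\ot G_{h_r}.
\end{split}
\end{equation}
Set $s=0$ on the right and read it in $E$, where
$G_{h_\lambda}=-\sum_ia_iz_i\dd_i$. By (\ref{omega}) we obtain exactly
$\sum_ia_i\Omega^{(i)}$, with $\Omega^{(i)}$ the tensor $\Omega_{p_i}$ of the $i$th
oscillator.

\begin{theorem}\label{ws}
If $D$ has $n$ chords then $k_\lambda[D]$ has degree at most $n$ in $\lambda$.
Moreover,
\begin{equation}\label{answer}
\kt_\lambda\ =\ \prod_{\alpha\in\Delta_1^+}c(\ip{\lambda}{\alpha})\ \cdot
\prod_{\beta\in\Delta_0^+}c^{-1}(\ip{\lambda}{\beta}).
\end{equation}
\end{theorem}

\begin{pf}
By (\ref{k}), $s^{2n}k_\mu[D]=w_{s^2(\bb-\gamma_\mu)}[D]$. Inserting (\ref{key})
at every chord writes this as a finite sum of values of words, with coefficients
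polynomial in $s$. The signs which arise depend only on the parities of the
letters. Lemma \ref{limit} therefore gives
\[
\lim_{s\to0}s^{2n}\,k_{s^{-2}\lambda}[D]\ =\ w_{\sum_ia_i\Omega^{(i)}}[D].
\]
The homogeneous part of $k_\lambda[D]$ of degree $d$ appears on the left
multiplied by $s^{2(n-d)}$. The limit is finite for every $\lambda$, so the parts
with $d>n$ vanish, and the limit is $\kt_\lambda[D]$. By Lemma \ref{sum}, the
function on the right is $\prod_iw_{\Omega_{p_i}}(a_i)$. Lemmas \ref{fermion} and
\ref{boson} identify this with the product in (\ref{answer}).
\end{pf}

This proves part (a) of Theorem \ref{main}. The homomorphism of Proposition
\ref{Z} sends $c(a)$ to $\tilde C(a\hbar)$, and hence $c^{-1}(a)$ to
$1/\tilde C(a\hbar)$. Applying it to (\ref{answer}) proves part (b):

\begin{corollary}
\[
\kt_\lambda(\hbar)\circ Z\ =\
\frac{\prod_{\alpha\in\Delta_1^+}\tilde C(\ip{\lambda}{\alpha}\hbar)}
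     {\prod_{\beta\in\Delta_0^+}\tilde C(\ip{\lambda}{\beta}\hbar)}.
\]
\end{corollary}

\end{document}
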